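# Edit distance exponents for interval exchanges and rational billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every translation surface and in almost every direction, we determine the growth exponent of the edit distance between the codings of two trajectories. It is $1/2$ in genus one and $1$ in every higher genus. The same dichotomy follows for rational polygonal billiards and for almost all interval exchanges. On square-tiled surfaces of higher genus we show that the distance between codings of length $N$ is $N\exp(-(\log N)^{1/2+o(1)})$.

## 1. Introduction and motivation

The *edit distance* $\mathrm{ed}(u,v)$ of two words is half the least number of insertions and deletions turning $u$ into $v$. For words of length $N$ it equals $N$ minus the length of a longest common subsequence. When the orbits of a dynamical system are coded by a finite alphabet, write $d_N(x,y)$ for the edit distance between the first $N$ letters of the codings of $x$ and $y$, and put $D_N=\max_{x,y}d_N(x,y)$. Both quantities are non-decreasing in $N$.

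An interval exchange is coded by recording which of the exchanged intervals an orbit visits. In 1976 Katok and Sataev [KS] showed that ergodic interval exchanges are standard (loosely Kronecker), which gives:

**Theorem 1.1** (Katok–Sataev). *For an ergodic interval exchange, $d_N(x,y)=o(N)$ for almost every pair $(x,y)$.*

No rate is asserted here. Best and Peres recently found the growth exponents for circle rotations. For typical rotations their result reads as follows.

**Theorem 1.2** ([BP2]). *For almost every $\alpha$ and every $\beta\in(0,1)$, the rotation by $\alpha$ coded by $[0,\beta)$ satisfies $D_N=N^{1/2+o(1)}$, and $d_N(x,y)=N^{1/2+o(1)}$ for almost every pair.*

They also obtain the exponent $d/(d+1)$ for typical rotations of $\mathbb T^d$. Much less seems to be known for interval exchanges that do not come from a torus.

- Comparing letter counts and using Zorich's theorem [Zo] gives $D_N\ge N^{\lambda_2-o(1)}$ along a subsequence for typical exchanges. Here $\lambda_2<1$ is the second normalized Lyapunov exponent.
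- Primitive substitutions are studied in [BP1], where among other things $D_N=O(N/\log N)$ is proved. The Thue–Morse word was treated earlier by Blikstad [Bl]. Substitutions describe only countably many interval exchanges.

This leads to two questions.

**Question 1.3.** What is the edit distance exponent of a typical interval exchange? In particular, can $o(N)$ in Theorem 1.1 be improved by a power of $N$?

**Question 1.4.** What is the exponent for the billiard in a given rational polygon, in a typical direction?

We answer both in the setting of translation surfaces; see [MT] for background. A *translation surface* $X$ is a closed connected surface of area one obtained from finitely many simple plane polygons by gluing pairs of sides by translations. A glued pair is an *edge*. A straight trajectory which never meets a vertex is coded by the edges it crosses. This defines $d_N$ and $D_N$ for the trajectories in a direction $\theta$.

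**Theorem 1.5.** *Let $X$ be any translation surface, of genus $g$. For almost every direction and almost every pair $(x,y)$,*
$$\lim_{N\to\infty}\frac{\log D_N}{\log N}=\lim_{N\to\infty}\frac{\log d_N(x,y)}{\log N}=\begin{cases}1/2,&g=1,\\ 1,&g\ge2.\end{cases}\tag{1.1}$$
*In both cases $D_N=O(N\log\log N/\log N)$.*

The genus of an irreducible permutation is the genus of its suspension. For example, $(4\,3\,2\,1)$ has genus two.

**Theorem 1.6.** *Let $\pi$ be an irreducible permutation of genus $g\geq1$. For almost every interval exchange with permutation $\pi$ and almost every pair $(x,y)$, (1.1) holds. If $g\ge2$, then for all large $N$*
$$N\exp\Big(-(8g+19)\sqrt{\log N\log\log N}\Big)\le d_N(x,y)\le D_N\le C\,\frac{N\log\log N}{\log N},\tag{1.2}$$
*where $C$ depends on the exchange.*

We prove (1.2) for every ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on a stratum. In that generality the power $1/2$ of $\log N$ cannot be lowered:

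**Theorem 1.7.** *Let $X$ be a square-tiled surface of genus at least two. For almost every direction and almost every pair, both $d_N(x,y)$ and $D_N$ equal $N\exp(-(\log N)^{1/2+o(1)})$.*

**Corollary 1.8.** *Code the billiard in a simple polygon with angles in $\pi\mathbb Q$ by the sides hit. For almost every direction, both limits in (1.1) exist on the corresponding invariant surface. They equal $1/2$ for rectangles and for the triangles with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$, $(\frac\pi2,\frac\pi3,\frac\pi6)$. They equal $1$ for every other rational polygon.*

The lower bounds rest on the following observation. Along a common block of letters, two trajectories run side by side at some horizontal distance. A Diophantine condition on periods forces this distance to be almost the same for all blocks in a long time window. A cone point then separates the trajectories for a definite part of the window, unless the distance is much smaller than was assumed. Iterating, we find that cheaply matched trajectories are improbably close.

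Sorting matched times by transverse distance is an idea of Ratner [Ra]. Our upper bounds match a part of the two words and treat the gaps recursively, as in [ORW], [Bl] and [BP1].

Sections 2 and 3 give deterministic lower and upper bounds in terms of the Teichmüller orbit of $X$. Section 4 verifies their hypotheses almost everywhere and proves the results above. Section 5 discusses what remains open.

## 2. Matchings and flat geometry

Rotate $X$ so that the direction is vertical, and assume that no edge is vertical. A point $x$ is *regular* if its unit speed upward trajectory $x(t)$, $t\in\mathbb R$, meets no vertex. The *zeros* are the vertices with cone angle greater than $2\pi$. They exist exactly when $g\ge2$.

The *holonomy* of a path is its displacement in the translation charts. For a closed curve it depends only on the homology class. We write $h_\delta x$ for the endpoint of the horizontal segment from $x$ with holonomy $(\delta,0)$. A *rectangle* in $X$ is a closed plane rectangle with horizontal and vertical sides, mapped into the complement of the zeros by a local translation. It need not be embedded.

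Fix $C_0\ge1$ such that the polygons have diameter at most $C_0$ and a regular trajectory crosses at most $C_0$ edges in any unit time interval.

A *$(T,k)$-matching* of regular points $x,y$ consists of:

- a step function $s:[0,T]\to\mathbb R$ with $|s(0)|+\operatorname{Var}s\le k$;
- a set $G\subset[0,T]$ which is a union of at most $k$ disjoint intervals, with $|[0,T]\smallsetminus G|\le k$;
- a function $\delta$ on $G$, constant on each of these intervals, such that
$$y(t+s(t))=h_{\delta(t)}x(t)\qquad(t\in G),\tag{2.1}$$
and the horizontal segment in (2.1) contains no vertex.

**Lemma 2.1.** *There is $C_1=C_1(X)$ such that, if $k\ge1$ and $d_N(x,y)\le k$, then $x,y$ have an $(N/C_1,C_1k)$-matching.*

*Proof.* Let $t_i$ and $t'_j$ be the successive positive crossing times of $x$ and $y$. A longest common subsequence omits at most $k$ letters of each word. So it splits into at most $2k+1$ blocks, each consecutive in both words.

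Two consecutive letters of a block give two vertical segments which cross the same polygon between the same two sides. As the polygon is simple, the trapezoid between these segments lies in the polygon and contains no vertex. Stack the trapezoids along the block and develop them into the plane. This gives constants $s,\delta$ for which (2.1) holds throughout the time interval of the block, except within $C_0$ of its ends. Moreover $|s-(t'_j-t_i)|\le C_0$ for every matched pair $(i,j)$ in the block.

If $m$ letters are omitted between two successive blocks, each trajectory spends time at most $C_0(m+1)$ between them. Hence $s$ changes by at most $C_0(m+3)$. The same time bound holds before the first block and after the last one. Extend $s$ to a step function which jumps only at the beginnings of blocks, and sum these bounds. Since $t_N\ge N/C_0-1$, the lemma follows. ∎

For $\ell>0$ put $X_\ell=\operatorname{diag}(\ell,\ell^{-1})X$. We identify $X_\ell$ with $X$, so that horizontal lengths are multiplied by $\ell$ and vertical lengths are divided by $\ell$.

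For the rest of this section $g\ge2$ and $0<\sigma\le1$. Let $\operatorname{sys}Y$ be the length of the shortest saddle connection of $Y$, that is, of the shortest straight segment joining zeros. A non-contractible closed curve has length at least $\operatorname{sys}Y$, because its free homotopy class has a shortest representative made of saddle connections. The open ball of radius $\frac12\operatorname{sys}Y$ about a zero is an embedded Euclidean cone.

**Lemma 2.2.** *Let $Y$ have area one and genus $g\geq2$, with $\operatorname{sys}Y\ge\sigma$.*

(i) *Every point is at distance less than $3/\sigma$ from a zero.*

(ii) *Let $\Gamma$ be a closed curve of length less than $\sigma/2$ which avoids the zeros and consists of four segments, alternately vertical and horizontal. Then $\Gamma$ bounds a possibly degenerate rectangle.*

(iii) *The closed curves of length at most $L$ represent at most $(2L/\sigma+1)^{2g}$ homology classes.*

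*Proof.* (i) This is a standard area argument; compare [MS]. Take a shortest path, of length $D$, from the set of zeros to the given point. The open balls of radius $\sigma/2$ centered at distances $\sigma,2\sigma,\dots$ along it are disjoint embedded Euclidean discs. Thus $\lfloor D/\sigma\rfloor\pi\sigma^2/4\le1$, and so $D<3/\sigma$.

(ii) The curve is contractible, so it has zero holonomy and develops onto the boundary of a plane rectangle $\hat Q$. We may assume that $\hat Q$ is non-degenerate. Push the bottom side of $\Gamma$ upward by the height of $\hat Q$. If it meets no zero, it sweeps out the required rectangle.

Otherwise let $z$ be a first zero met, and let $\hat z\in\hat Q$ be its position. Then $\Gamma$ lies in the ball of radius $\sigma/2$ about $z$, which is a cone of angle $2\pi m$ with $m\ge2$. The developing map of this cone is an $m$-fold cover branched over $\hat z$. So the image of $\Gamma$ avoids $\hat z$, and its winding number about $\hat z$ is divisible by $m$. But $\partial\hat Q$ has winding number $\pm1$, a contradiction.

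(iii) Put $q=\lfloor2L/\sigma\rfloor+1$. It suffices to show that two distinct classes of this kind are never congruent modulo $q$. We use an argument of Thurston [Th]. Suppose their difference is $qz$ with $z\ne0$. After perturbing the curves and resolving crossings, $qz$ is represented by an embedded oriented multicurve of length less than $q\sigma$.

Since this class vanishes modulo $q$, the complementary regions can be labelled by $\mathbb Z/q$ so that the label increases by one on crossing the multicurve from left to right. Let $c_i$ be the union of the components having label $i$ on their left. Then $c_i-c_{i-1}$ is a boundary, so each $c_i$ represents $z$. Each $c_i$ therefore has length at least $\sigma$, a contradiction. ∎

Applying (i) to the center of a rectangle gives the following.

> (2.2) If $\operatorname{sys}X_{6L/\sigma}\ge\sigma$, every rectangle in $X$ of height at least $36L/\sigma^2$ has width at most $1/L$.

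Now fix a $(T,k)$-matching, and put
$$G_L=\{t\in G:|\delta(t)|\le1/L\},\qquad b(L)=|[0,T]\smallsetminus G_L|.$$
For $t,t'\in G$, let $\Gamma(t,t')$ be the closed curve formed by the two horizontal segments in (2.1) and the pieces of the two trajectories between them. In $X_\ell$ it satisfies
$$\begin{aligned}\operatorname{hol}\Gamma(t,t')&=\pm\big(\ell(\delta(t')-\delta(t)),\ (s(t)-s(t'))/\ell\big),\\ \operatorname{length}\Gamma(t,t')&\le\big(2|t'-t|+|s(t')-s(t)|\big)/\ell+\ell\big(|\delta(t)|+|\delta(t')|\big).\end{aligned}\tag{2.3}$$

**Lemma 2.3.** *Let $0<L\le L'$, and suppose that $\operatorname{sys}X_{\sigma L/20}\ge\sigma$ and $\operatorname{sys}X_{6L'/\sigma}\ge\sigma$. Let $I\subset[0,T]$ be an interval of length $42L'/\sigma^2$, and let $E\subset I\cap G_L$ be measurable. If*
$$|I\smallsetminus E|<\sigma^2L/800\quad\text{and}\quad\operatorname{Var}_Is\le\sigma^2L/800,\tag{2.4}$$
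*then $E\subset G_{L'}$.*

*Proof.* Suppose $t,t'\in E$ and $|t'-t|\le\sigma^2L/400$. By (2.3), $\Gamma(t,t')$ has length less than $\sigma/2$ in $X_{\sigma L/20}$. By Lemma 2.2(ii) it bounds a rectangle, and in particular $\delta(t)=\delta(t')$.

The set $E$ meets every subinterval of $I$ of length $\sigma^2L/800$. Hence any two of its points are joined by a monotone chain of such steps. So $\delta$ is constant on $E$. Stacking the rectangles gives a rectangle of width $|\delta|$ and height at least $|I|-\sigma^2L/400\ge36L'/\sigma^2$. Now apply (2.2). ∎

Lemma 2.3 tolerates only a proportion of order $L/L'$ of unmatched time. The next condition removes this loss. Let $R\ge100\sigma^{-2}$, and put
$$A=8g+3,\qquad K=10^7\sigma^{-4}.$$
Define $U=U(R,\sigma)$ to be the set of surfaces $Y$ such that:

(a) $\operatorname{sys}Y_\ell>\sigma$ for all $\ell\in[R^{-2},R^2]$;

(b) if a closed curve on $Y$ has length at most $R^3$ and holonomy $(u,v)$ with $|v|\le R^{-A}$, then $|u|<R^{-2}$.

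**Lemma 2.4.** *Let $\ell\ge1$ and $X_\ell\in U$. Then:*

(i) $b(\ell)\le R\ell k$;

(ii) $b(\ell')\le K(\ell'/\ell)\big(b(\ell)+k\big)+R\ell'$ *whenever $\ell'\ge\ell$ and $X_{\ell'}\in U$;*

(iii) $b(R\ell)\le Kb(\ell)+R^{A+2}k+R^2\ell$.

*Proof.* (i) Over each interval of $G$ the horizontal segments sweep out rectangles. By (2.2), an interval with $|\delta|>1/\ell$ has length at most $36\ell/\sigma^2$. So $b(\ell)\le k+36k\ell/\sigma^2\le R\ell k$.

(ii) Divide $[0,T]$ into intervals $I$ of length $42\ell'/\sigma^2$ and a remainder of length at most $R\ell'$. Apply Lemma 2.3 with $L=\ell$, $L'=\ell'$ and $E=I\cap G_\ell$. At most $800(b(\ell)+k)/(\sigma^2\ell)$ of the intervals violate (2.4). On the others, $I\cap G_\ell\subset G_{\ell'}$. This gives (ii).

(iii) Divide $[0,T]$ into intervals $J$ of length $R^2\ell$ and a shorter remainder. Put $\kappa=10^{-6}\sigma^4$, and call $J$ *good* if
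$$|J\smallsetminus G_\ell|<\kappa|J|\quad\text{and}\quad\operatorname{Var}_Js\le R^{-A}\ell.$$
The intervals which are not good have total length at most $\kappa^{-1}b(\ell)+R^{A+2}k$. It therefore suffices to prove that $J\cap G_\ell\subset G_{R\ell}$ for good $J$.

Suppose instead that $t_0\in J\cap G_\ell$ and $\Delta:=|\delta(t_0)|>1/(R\ell)$. Let $t\in J\cap G_\ell$. In $X_\ell$, the curve $\Gamma(t_0,t)$ has length at most $2R^2+3\le R^3$, and its vertical holonomy has absolute value at most $R^{-A}$. By (b),
$$|\delta(t)-\delta(t_0)|<R^{-2}/\ell<\Delta/2.$$
Thus, with $L=1/(2\Delta)\in[\ell/2,R\ell/2]$ and $L'=4L$,
$$J\cap G_\ell\subset G_L\smallsetminus G_{L'}.\tag{2.5}$$

Both $\sigma L/20$ and $6L'/\sigma$ lie in $[R^{-2}\ell,R^2\ell]$, so (a) supplies the systole bounds of Lemma 2.3. Put $W=42L'/\sigma^2\le|J|$. The interval $J$ contains at least $|J|/(2W)$ non-overlapping intervals of length $W$. One of them, $I$, satisfies
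$$|I\smallsetminus G_\ell|<2\kappa W<\sigma^2L/800.$$
Also $\operatorname{Var}_Is\le2R^{-A}L\le\sigma^2L/800$. By Lemma 2.3, the nonempty set $I\cap G_\ell$ lies in $G_{L'}$. This contradicts (2.5). ∎

In (iii) the scale grows by a factor $R$, while the loss $K$ depends only on $\sigma$. Iterating gives our criterion.

**Proposition 2.5.** *Let $\ell\ge1$ and $X_\ell\in U$. Put $j=\lfloor\log\ell/\log R\rfloor$, and let $m$ be the number of $i\in\{0,\dots,j\}$ with $X_{\ell/R^i}\notin U$. Suppose that*
$$N\ge2C_1K^jR^{2m+A+3}\ell.\tag{2.6}$$
*Then for every regular $x$ and every $k_0\ge1$,*
$$\operatorname{area}\{y:d_N(x,y)\le k_0\}\le8C_1k_0/\ell.$$

*Proof.* Put $T=N/C_1$ and $k=C_1k_0$. We may assume $k\le\ell$. If $d_N(x,y)\le k_0$, Lemma 2.1 gives a $(T,k)$-matching.

Let $\ell_i=\ell R^{i-j}$ for $0\le i\le j$, so that $1\le\ell_0<R$. Put $a_i=b(\ell_i)+2R^{A+2}\ell$, and call $i$ good if $X_{\ell_i}\in U$. The three parts of Lemma 2.4 give:

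- $a_i\le R^{i+A+3}\ell$ for the first good index $i$;
- $a_{i+q+1}\le KR^{q+1}a_i\le KR^{2q}a_i$ if $i$ and $i+q+1$ are good and $q\ge1$;
- $a_{i+1}\le Ka_i$ if $i$ and $i+1$ are good.

Multiplying along the successive good indices, we get
$$b(\ell)\le K^jR^{2m+A+3}\ell\le T/2.$$
So for at least half of the times $t\in[0,T]$, the point $y$ belongs to
$$\Omega_t=\{z:\ z(t+s)=h_\delta x(t)\text{ for some }|s|\le k,\ |\delta|\le1/\ell\}.$$
Each $\Omega_t$ has area at most $4k/\ell$. Integrating over $t$ and using Markov's inequality proves the proposition. ∎

## 3. Constructing common subsequences

Let $F(T)$ be the largest edit distance between the words read by two regular trajectories during $(0,T]$. For $T=C_0N$ these words have at least $N$ letters. Truncating a common subsequence shows that
$$D_N\le2F(C_0N).\tag{3.1}$$
We also use the following observation.

> (3.2) Suppose a rectangle has width at most $1$, has vertical sides on regular trajectories, and contains $v$ preimages of vertices. Then the words read along its vertical sides are at edit distance $O_X(1+v)$.

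Indeed, the edges pull back to non-crossing straight arcs. Those which join the two vertical sides give a common subsequence. Any other arc meeting a vertical side ends at a vertex or leaves through the top or bottom, and there are $O_X(1+v)$ such arcs.

We first treat the torus. The upper bound is the "approach and follow" method of [BP2].

**Proposition 3.1.** *Let $X=\mathbb R^2/\Lambda$. Suppose that the slope of the vertical direction, in a basis of $\Lambda$, has irrationality exponent $2$. Then both limits in (1.1) equal $1/2$, for almost every pair.*

*Proof.* Fix $0<\gamma<1/12$. For large $\ell$ the hypothesis implies that all closed geodesics of $X_\ell$ have length at least $\ell^{-\gamma}$. Hence $X_\ell$ has diameter $O(\ell^\gamma)$.

Take $\ell=\sqrt T$. Given $x,y$, we can write $y(s)=h_\delta x$ with $s=O(\ell^{1+\gamma})$ and $\delta=O(\ell^{\gamma-1})$. The rectangle of height $T$ between the two trajectories has size $O(\ell^\gamma)\times\ell$ in $X_\ell$. It therefore contains $O(\ell^{1+3\gamma})$ preimages of vertices. By (3.2), $F(T)=O(T^{(1+3\gamma)/2})$.

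Conversely, consider a $(T,k)$-matching with $k=T^{1/2-\gamma}$, and put $L=T/(4k)$. At least half of $[0,T]$ is covered by intervals of $G$ longer than $L$. These carry rectangles without vertices. Viewing the rectangles in $X_{L^{1-2\gamma}}$ gives $\delta=O(L^{3\gamma-1})$ there. As at the end of Proposition 2.5, the possible points $y$ have total area $O(kL^{3\gamma-1})=O(T^{-\gamma/4})$.

Apply Lemma 2.1 and the Borel–Cantelli lemma along $N=2^i$. Monotonicity of $d_N$ extends the lower bound to all large $N$. Finally let $\gamma\to0$. ∎

From now on $g\ge2$. Let $\mathcal H$ be a stratum of area one surfaces, and let $\nu$ be an $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on it.

**Lemma 3.2.** *There are an open set $V\subset\mathcal H$ with $\nu(V)>0$ and constants $0<\beta<1<M$ with the following property. Every $Y\in V$ has $\operatorname{sys}Y\ge\beta$ and contains an embedded square of side $\beta$ which is crossed from bottom to top by every vertical segment of length $M$ avoiding the zeros.*

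*Proof.* The support of $\nu$ is rotation invariant, so it contains a surface $Y^0$ without vertical saddle connections. Every infinite vertical half-leaf of $Y^0$ is dense [MT]. Choose a small embedded square in $Y^0$. Nearby surfaces contain a corresponding square.

If no neighborhood of $Y^0$ and no $M$ worked, there would be surfaces tending to $Y^0$ with arbitrarily long vertical segments missing the square. In the limit we would get an infinite upward vertical path in $Y^0$ missing the open square. This path meets a zero at most once, so it contains a half-leaf. That contradicts density. ∎

Call $(f,B)$ *admissible* if $F(T)\le fT+B$ for all $T\ge0$. For example, $(C_0,C_0)$ is admissible. Call $X$ a *torus cover* if it has a branched covering onto a flat torus which is a translation in charts.

**Lemma 3.3.** *There are $c\in(0,1/(2C_0)]$ and $C\ge C_0$, depending on $X$ and $V$, with the following property. Let $(f,B)$ be admissible, with $0<f\le C_0$ and $B\ge1$. If $\ell\ge CB/f$ and $X_\ell\in V$, then $(f-cf^2,C\ell)$ is admissible. If $X$ is a torus cover, so is $(f-cf,C\ell)$.*

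*Proof.* The square in $X_\ell$ is an embedded rectangle $Q\subset X$ of width $\beta/\ell$ and height $\beta\ell$. Let $P$ and $P'$ be the sets of times at which $x$ and $y$ cross its bottom. Both sets are $\beta\ell$-separated and meet every closed interval of length $M\ell$. Thus $P_T=P\cap[0,T-2M\ell]$ has at least $T/(2M\ell)-2$ elements. For each $p\in P_T$ choose $p'\in P'\cap[p,p+M\ell]$.

Put $\xi=\beta f/(4C_0)$. By the pigeonhole principle there are $p_1<\dots<p_r$ in $P_T$, with $r\ge\xi\,\#P_T/(2M)$, whose differences $p_i'-p_i$ all lie in one interval of length $\xi\ell$. Since $\xi<\beta$, the $p_i'$ are strictly increasing.

Cut both words at the ends of these $r$ passages through $Q$. By (3.2), each pair of passages costs $O_X(1)$. There remain $r+1$ pairs of gaps. The durations in a pair differ by at most $M\ell$ for the first and last pair, and by at most $\xi\ell$ for the others. The gaps of $x$ have total duration $T-r\beta\ell$. A pair of gaps of durations $a,a'$ costs at most $fa+B+C_0(|a-a'|+1)$. Since $1\le B\le\ell$, the total cost is at most
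$$fT-r\big(\beta f\ell-C_0\xi\ell-C_2B\big)+C_2\ell,$$
with $C_2=C_2(X,V)$. For large $C$ this is at most
$$fT-r\beta f\ell/2+C_2\ell.\tag{3.3}$$
Inserting the lower bound on $r$ proves the first assertion.

Now let $X$ cover $\mathbb R^2/\Lambda$ with degree $q$. The points $x(p)$ and $y(p')$ are joined by a horizontal segment with holonomy $(u,0)$, where $|u|\le1/\ell$. Projecting to the torus shows that $(-u,p'-p)$ lies in a coset of $\Lambda$ which depends only on $x,y$.

After applying $\operatorname{diag}(\ell,\ell^{-1})$, these vectors lie in $[-1,1]\times[0,M]$. The transformed lattice has no nonzero vector shorter than $\beta/q$, because a generic closed geodesic of the torus lifts to a closed geodesic at most $q$ times as long. Hence $p'-p$ takes a bounded number of values. We may therefore take $r$ to be at least a fixed proportion of $\#P_T$ in (3.3), which proves the second assertion. ∎

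**Proposition 3.4.** *Suppose that $\{t\ge0:X_{e^t}\in V\}$ has positive lower density. Then $D_N=O(N\log\log N/\log N)$. If $X$ is also a torus cover, then $D_N=O(Ne^{-c'\sqrt{\log N}})$ for some $c'>0$.*

*Proof.* Let the lower density exceed $\rho>0$. Put $n=\log N$, and let $H$ be $2\log n$ or $\sqrt n$. Take a maximal $H$-separated subset of $\{t\in[H,n/2]:X_{e^t}\in V\}$. For large $N$ it provides $J=\lfloor\rho n/(5H)\rfloor$ scales $\ell_1<\dots<\ell_J\le\sqrt N$ with $X_{\ell_i}\in V$ and $\ell_i\ge e^H\ell_{i-1}$, where $\ell_0=1$.

Start from the admissible pair $(f_0,C\ell_0)$ with $f_0=C_0$. Lemma 3.3 passes from $(f_i,C\ell_i)$ to $(f_{i+1},C\ell_{i+1})$ as long as $e^H\ge C^2/f_i$.

In general take $H=2\log n$ and $f_{i+1}=f_i-cf_i^2$. Then $f_i\asymp1/(i+1)$, so the condition holds for all $i<J$, and $f_J=O(\log n/n)$.

For a torus cover take $H=\sqrt n$ and $f_i=C_0(1-c)^i$. Then $f_i\ge2^{-\sqrt n/5}$ for $i\le J$, so the condition again holds, and $f_J=O(e^{-c'\sqrt n})$.

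In both cases (3.1) gives $D_N\le2C_0f_JN+2C\sqrt N$. ∎

## 4. Typical surfaces and typical directions

We need two results about the $\mathrm{SL}_2(\mathbb R)$-action on $\mathcal H$. The first follows from the Siegel–Veech formula. The second rests on the work of Eskin, Mirzakhani and Mohammadi. Write $r_\theta$ for rotation by $\theta$.

**Theorem 4.1** ([V2], [EM]; see also [AMY, §1]). *If $\nu$ is an ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on $\mathcal H$, then $\nu\{Y:\operatorname{sys}Y\le\sigma\}=O_\nu(\sigma^2)$.*

**Theorem 4.2** ([CE, Theorem 1.1]). *For every $X\in\mathcal H$ there is an ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure $\nu$ such that, for every $\phi\in C_c(\mathcal H)$ and almost every $\theta$,*
$$\frac1n\int_0^n\phi\big((r_\theta X)_{e^t}\big)\,dt\longrightarrow\int\phi\,d\nu.$$

In particular, for an open set $O$ and almost every $\theta$, the times $t$ with $(r_\theta X)_{e^t}\in O$ have lower density at least $\nu(O)$.

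**Lemma 4.3.** *The set $U(R,\sigma)$ is open in $\mathcal H$. For $\nu$ as in Theorem 4.1, its complement has measure at most $O_\nu(\sigma^2\log R)+1/R$.*

*Proof.* Nearby surfaces are related by piecewise affine maps with derivative close to the identity. So sys is continuous, and (a) is an open condition. Curves violating (b) on a convergent sequence of surfaces have, by Arzelà–Ascoli, a subsequential limit which violates (b). So (b) is open too.

If (a) fails, then $\operatorname{sys}Y_{e^t}\le e\sigma$ for one of $O(\log R)$ integers $t$. By invariance and Theorem 4.1, this has probability $O_\nu(\sigma^2\log R)$.

Now fix $Y$ with $\operatorname{sys}Y>\sigma$, which is a rotation invariant condition. By Lemma 2.2(iii), its closed curves of length at most $R^3$ have at most $R^{8g}$ different holonomy vectors. Only vectors of length at least $R^{-2}$ can violate (b). For each of these, the proportion of rotations making the vertical component at most $R^{-A}$ in absolute value is at most $R^{2-A}$. So $r_\theta Y$ violates (b) for a proportion at most $R^{8g+2-A}=1/R$ of the angles. Integrate over $Y$, using the rotation invariance of $\nu$. ∎

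**Theorem 4.4.** *Let $\nu$ be an ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure on a stratum of genus $g\ge2$. For $\nu$-almost every $X$ and every polygonal presentation of $X$ without vertical edges, (1.2) holds for almost every pair and all large $N$.*

*Proof.* The diagonal flow is ergodic for $\nu$ by the Mautner phenomenon. The upper bound therefore follows from Birkhoff's theorem and Proposition 3.4.

For a large integer $n$ put
$$R=\exp\sqrt{n\log n},\qquad\sigma=n^{-2}.$$
By Lemma 4.3 and invariance, the probability that $X_{R^i}\notin U(R,\sigma)$ for some $0\le i\le n/\log R$ is $O(n^{-3}+n/R)$. By the Borel–Cantelli lemma, for almost every $X$ this happens for only finitely many $n$.

Fix such an $X$, a presentation, and a large $n$. Let $\ell=R^j$ be the largest power of $R$ not exceeding $e^nR^{-A-13}$. In Proposition 2.5 we have $m=0$. Also $K\le n^9$ and $j\le n/\log R$, so $K^j\le R^9$. Hence (2.6) holds for $N=\lceil e^n\rceil$. For every regular $x$ we get
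$$\operatorname{area}\{y:d_{\lceil e^n\rceil}(x,y)\le e^nR^{-A-15}\}\le8C_1/R.$$
The right side is summable in $n$, so we may apply the Borel–Cantelli lemma again. Since $A+15=8g+18$ and $d_N$ is monotone, the lower bound in (1.2) follows. ∎

*Proof of Theorem 1.5.* In genus one apply Proposition 3.1, since almost every number has irrationality exponent $2$. Let $g\ge2$, and take $\nu$ from Theorem 4.2. The upper bound follows from Proposition 3.4.

Fix $0<\gamma<1/20$ and put $\sigma=R^{-\gamma}$. By Lemma 4.3 we can fix $R$ so large that
$$R\ge100\sigma^{-2},\qquad K\le R^{5\gamma},\qquad\nu(U)>1-\gamma.$$
Replace $X$ by $r_\theta X$ for a typical $\theta$. For large $N$, the set of $t\in[0,\log N]$ with $X_{e^t}\notin U$ has measure at most $\gamma\log N$. By averaging over $\log\ell_0$, there is $\ell_0\in[1,R)$ for which at most $\gamma\log N/\log R$ of the scales $\ell_0R^i\in[1,N]$ give a surface outside $U$.

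The interval $[N^{1-10\gamma},N^{1-8\gamma}]$ contains more than that number of these scales. So it contains one, $\ell$, with $X_\ell\in U$. For this $\ell$ we have $K^j\le N^{5\gamma}$ and $R^{2m}\le N^{2\gamma}$. Hence (2.6) holds for large $N$, and for every regular $x$,
$$\operatorname{area}\{y:d_N(x,y)\le N^{1-11\gamma}\}\le8C_1N^{-\gamma}.$$
The Borel–Cantelli lemma along powers of two, together with monotonicity, gives $\liminf\log d_N(x,y)/\log N\ge1-11\gamma$ for almost every pair. Let $\gamma\to0$ along a sequence. ∎

*Proof of Theorem 1.6.* We use the suspension construction of Masur [Ma] and Veech [V1]. Let $\lambda=(\lambda_a)$ be the length vector. Form an upper broken line from the vectors $(\lambda_a,\tau_a)$ in their original order, and a lower one from the same vectors in the permuted order. For $\tau_a=\pi(a)-a$ these lines bound a simple polygon. They therefore do so on an open set of parameters $(\lambda,\tau)$ which projects onto all length vectors.

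Glue equal sides. The coding of a point of the polygon is then the itinerary of its abscissa under the exchange. Area projects to a measure equivalent to Lebesgue measure on the interval.

The parameters $(\lambda,\tau)$ are period coordinates on a stratum, possibly with marked points. Forgetting marked points is a linear surjection in these coordinates. Thus, after normalizing the area, a set of Masur–Veech measure zero comes from a null set of parameters. The Masur–Veech measure on each component of a stratum is finite, invariant and ergodic [Ma], [V1]. Now apply Theorem 4.4 if $g\ge2$, or Proposition 3.1 if $g=1$, and then Fubini's theorem. ∎

*Proof of Theorem 1.7.* A square-tiled surface is a torus cover, so the upper bound follows from Theorem 4.2 and Proposition 3.4.

The stabilizer of $X$ in $\mathrm{SL}_2(\mathbb R)$ is a lattice, so Haar measure induces an ergodic invariant probability measure on its orbit. Write elements of $\mathrm{SL}_2(\mathbb R)$ as $ur_\theta$, where $u$ is lower triangular with positive diagonal. Since $u$ preserves the upward vertical direction, corresponding points of $ur_\theta X$ and $r_\theta X$ have the same coding. Theorem 4.4 and Fubini's theorem give the lower bound for almost every $\theta$. ∎

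*Proof of Corollary 1.8.* The unfolding of the polygon is a translation surface made of finitely many reflected copies of it [MT]. An angle $\pi p/q$ in lowest terms produces cone angle $2\pi p$. So the genus is one exactly when every angle has the form $\pi/q$, and this gives the stated list.

The billiard coding is a letter-to-letter image of the coding by edges. Its edit distance $d'_N$ therefore satisfies $d_N'\le d_N$.

Conversely, suppose two billiard trajectories share a block of $L$ letters. Unfold both along this block, starting from the same copy of the polygon. The resulting segments have length at least $L/C_0-1$, and their corresponding endpoints are within $C_0$ of each other. So their directions differ by $O(1/L)$.

These directions belong to a fixed finite set. For all but finitely many $\theta$, its elements correspond bijectively to the copies of the polygon. Hence, for a fixed large $L$, common blocks of length at least $L$ are also common blocks of the codings by edges. Discarding the shorter blocks gives
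$$d_N\le d_N'+L(2d_N'+1).$$
The corollary now follows from Theorem 1.5. ∎

## 5. Further questions

Theorem 1.6 determines the exponent, but it does not determine the order of $D_N/N$. The saving $e^{-c'\sqrt{\log N}}$ for torus covers came from the discreteness of the periods, which fails on a typical surface.

**Question 5.1.** Does almost every interval exchange of genus at least two satisfy $D_N\ge N/(\log N)^C$ for some $C$ and all large $N$?

The argument for Theorem 1.7 gives (1.2) in almost every direction on any lattice surface. On an arbitrary fixed surface of higher genus we have proved only the lower bound $N^{1-o(1)}$, because Theorem 4.2 has no rate.

**Question 5.2.** Does the lower bound in (1.2) hold, with some constant, in almost every direction on every surface of genus at least two?

## References

[AMY] A. Avila, C. Matheus and J.-C. Yoccoz, *SL(2,R)-invariant probability measures on the moduli spaces of translation surfaces are regular*, Geom. Funct. Anal. 23 (2013).

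[BP1] A. Best and Y. Peres, *Edit distance in substitution systems*, arXiv:2501.00440.

[BP2] A. Best and Y. Peres, *Edit distance exponents for irrational rotations*, arXiv:2608.11763.

[Bl] J. Blikstad, *On the longest common subsequence of Thue–Morse words*, arXiv:1904.00248.

[CE] J. Chaika and A. Eskin, *Every flat surface is Birkhoff and Oseledets generic in almost every direction*, J. Mod. Dyn. 9 (2015).

[EM] A. Eskin and H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001).

[KS] A. Katok and E. Sataev, *Standardness of automorphisms of transposition of intervals and fluxes on surfaces*, Math. Notes 20 (1976).

[Ma] H. Masur, *Interval exchange transformations and measured foliations*, Ann. of Math. 115 (1982).

[MS] H. Masur and J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991).

[MT] H. Masur and S. Tabachnikov, *Rational billiards and flat structures*, Handbook of Dynamical Systems 1A, North-Holland, 2002.

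[ORW] D. Ornstein, D. Rudolph and B. Weiss, *Equivalence of measure preserving transformations*, Mem. Amer. Math. Soc. 262 (1982).

[Ra] M. Ratner, *The Cartesian square of the horocycle flow is not loosely Bernoulli*, Israel J. Math. 34 (1979).

[Th] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 339 (1986).

[V1] W. Veech, *Gauss measures for transformations on the space of interval exchange maps*, Ann. of Math. 115 (1982).

[V2] W. Veech, *Siegel measures*, Ann. of Math. 148 (1998).

[Zo] A. Zorich, *Deviation for interval exchange transformations*, Ergodic Theory Dynam. Systems 17 (1997).
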